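\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}\def\HH{\mathbb{H}}\def\FF{\mathbb{F}}\def\PP{\mathbb{P}}
\def\Acal{\mathcal{A}}\def\Fcal{\mathcal{F}}\def\Tcal{\mathcal{T}}
\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}
\def\be{{\bf e}}\def\bff{{\bf f}}\def\bv{{\bf v}}

\begin{document}
\title{A Topological Quantum Caldero-Chapoton Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Main Results}

The Laurent coefficients of a quantum cluster variable \cite{BZ} are Laurent polynomials in $q^{1/2}$. For an acyclic valued quiver, Rupel \cite{Ru1,Ru2} computed their values at prime powers $q$ by counting subrepresentations over $\FF_q$. When all valuations agree, Qin \cite{Qin} identified these coefficients with Poincar\'e polynomials of complex projective manifolds. For unequal valuations the point count is a twisted trace on cohomology, so it does not exhibit the coefficients as dimensions. Nor can complex projective manifolds supply them, since the coefficients need not be unimodal.

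The goal of this paper is to realize these coefficients as Betti numbers whenever the valuations lie in $\{1,2,4\}$. The finite fields are replaced by the division algebras $\RR$, $\CC$, $\HH$, and cohomology is taken modulo $2$. For a compact manifold $M$ write
\[p(M;q)=\sum_{j\ge0}\dim H^j(M;\FF_2)\,q^j .\]

We begin in rank $2$. Let $\Acal_q(b,c)$ be the algebra with $X_1X_2=qX_2X_1$ whose cluster variables satisfy $X_{m-1}X_{m+1}=q^{b/2}X_m^b+1$ for odd $m$ and $X_{m-1}X_{m+1}=q^{c/2}X_m^c+1$ for even $m$. Put $X^{(a_1,a_2)}=q^{-a_1a_2/2}X_1^{a_1}X_2^{a_2}$.

Suppose $b,c\in\{1,2,4\}$. Let $K_1$ and $K_2$ be the real division algebras of dimensions $c$ and $b$, and let $A$ be a $K_1$-$K_2$-bimodule of real dimension $bc$. A \emph{real representation} is a $K_2$-linear map $V_1\otimes_{K_1}A\to V_2$. Its subrepresentations of dimension vector $\be$ form a compact real algebraic set $Gr_\be(V)$.

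\begin{theorem}\label{rank2}
Let $b,c\in\{1,2,4\}$ and $m\in\ZZ\setminus\{1,2\}$. Let $V$ be the exceptional real representation whose dimension vector $(v_1,v_2)$ is the denominator vector of $X_m$. Then each nonempty $Gr_\be(V)$ is a closed connected manifold, and for a formal variable $q$ we have
\[X_m=\sum_{\be}q^{-\frac12\dim Gr_\be(V)}\,p(Gr_\be(V);q)\,X^{(-v_1+bv_2-be_2,\;ce_1-v_2)} .\]
\end{theorem}

Now let $Q=(B,D)$ be an acyclic valued quiver on $n$ vertices. Thus $D=diag(d_1,\ldots,d_n)$, the matrix $DB$ is skew-symmetric, and $i\to j$ when $b_{ij}>0$. Put $m_{ij}=\max(d_ib_{ij},0)$, and define the Euler form
\[\langle\be,\bff\rangle=\sum_i d_ie_if_i-\sum_{i,j}m_{ij}e_if_j .\]
We call $Q$ \emph{real} if every $d_i$ lies in $\{1,2,4\}$. After the valuations are divided by their greatest common divisor, this covers all finite and affine types without a triple bond, as well as wild types of every rank $n\ge2$.

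A real valued quiver has real representations, with $\RR$, $\CC$ or $\HH$ placed at a vertex according to its valuation (see Section~\ref{def}). A representation $V$ is \emph{rigid} if $\Ext^1(V,V)=0$, and \emph{exceptional} if it is also indecomposable. Our main result is the following.

\begin{theorem}\label{main}
Let $Q$ be a real acyclic valued quiver.
\begin{enumerate}
\item The dimension vectors of rigid real representations of $Q$ are the same as those of rigid valued representations over any finite field.
\item Let $V$ be a rigid real representation of dimension vector $\bv$. Then $Gr_\be(V)$ is empty or is a closed connected manifold of dimension $\langle\be,\bv-\be\rangle$.
\item If $V'$ is a rigid valued representation over $\FF_q$ with the same dimension vector, then
\[|Gr_\be(V')|=p(Gr_\be(V);q).\]
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{main} in Section~\ref{pf:main}, except for connectedness, which is proved in Section~\ref{pf:ring}.

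To state the consequence for cluster variables we use the conventions of \cite{Ru1}. Assume $B$ is invertible, and let $\Acal_q(Q)$ be the quantum cluster algebra with commutation matrix $-DB^{-1}$. Write $X^{({\bf a})}$ for the bar-invariant monomials in the initial cluster. Let ${}^*\bv$ be the vector with entries $\langle\alpha_i,\bv\rangle/d_i$, where $\alpha_i$ is the $i$-th standard basis vector.

\begin{theorem}\label{cc}
Let $Q$ be an invertible real acyclic valued quiver and let $q$ be a formal variable. The non-initial cluster variables of $\Acal_q(Q)$ are exactly the elements
\[X_V=\sum_\be q^{-\frac12\langle\be,\bv-\be\rangle}\,p(Gr_\be(V);q)\,X^{(B\be-{}^*\bv)},\]
where $V$ runs over the exceptional real representations of $Q$.
\end{theorem}

In particular the counting polynomials of a real acyclic valued quiver have nonnegative coefficients, as conjectured in \cite{Ru2}. Their palindromic symmetry is Poincar\'e duality.

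We can also determine the cohomology rings. For each vertex $i$ take variables $x_{i,1},\ldots,x_{i,e_i}$ and $y_{i,1},\ldots,y_{i,v_i-e_i}$ of degree $d_i$. Let $H_i$ be the ring of polynomials over $\FF_2$ that are symmetric in the $x_{i,a}$ and in the $y_{i,b}$ separately, modulo the ideal generated by the homogeneous polynomials of positive degree that are symmetric in all $v_i$ variables. Put $\delta_{ij}=\max(d_i,d_j)$ and
\begin{equation}\label{euler}
\varepsilon=\prod_{i\to j}\ \prod_{a=1}^{e_i}\ \prod_{b=1}^{v_j-e_j}
\Big(x_{i,a}^{\delta_{ij}/d_i}+y_{j,b}^{\delta_{ij}/d_j}\Big)^{m_{ij}/\delta_{ij}}
\in H_{\bv,\be}:=\bigotimes_iH_i .
\end{equation}

\begin{theorem}\label{ring}
Let $V$ be a rigid real representation of a real acyclic valued quiver, and let $0\le\be\le\bv$. There is an isomorphism of graded rings
\[H^*(Gr_\be(V);\FF_2)\cong H_{\bv,\be}/\operatorname{Ann}(\varepsilon).\]
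\end{theorem}

Theorem~\ref{ring} is proved in Section~\ref{pf:ring}. It gives a formula without signs for the coefficients.

\begin{corollary}\label{rank}
In the situation of Theorem~\ref{main}, the coefficient of $q^j$ in $|Gr_\be(V')|$ is the rank over $\FF_2$ of multiplication by $\varepsilon$ on the degree $j$ part of $H_{\bv,\be}$.
\end{corollary}

The restriction on the valuations is forced by topology.

\begin{proposition}\label{sharp}
Suppose an acyclic valued quiver has a vertex of valuation $d$.
\begin{enumerate}
\item If $d\notin\{1,2,4,8\}$, then some counting polynomial of a rigid representation is not $p(M;q)$ for any closed manifold $M$.
\item If $d=8$, then one of the rings $H_{\bv,\be}/\operatorname{Ann}(\varepsilon)$, with $\bv$ rigid and supported at that vertex, is not the mod $2$ cohomology ring of a space.
\end{enumerate}
\end{proposition}

\begin{remark}
These results fall short of the positivity conjecture for all skew-symmetrizable quantum cluster algebras. We say nothing about non-acyclic initial seeds, and Proposition~\ref{sharp} shows that other valuations need a different method. Positivity is known for skew-symmetric matrices \cite{Da}, in rank two \cite{Ru3}, and in rank three \cite{Ta}. What is added here is the realization of the coefficients by manifolds, together with the cohomology rings of those manifolds.
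\end{remark}

Several ingredients are borrowed. Smoothness is proved as by Caldero and Reineke \cite{CR}. The identities of Section~\ref{pf:main} are of the kind used by Reineke \cite{Re} and Nagao \cite{Na}. The diagonal argument of Section~\ref{pf:ring} is due to Ellingsrud and Str{\o}mme \cite{ES}, and was applied to complex quiver Grassmannians in \cite{CEFR}. The bridge from finite fields to $\RR$ is the virtual Poincar\'e polynomial of McCrory and Parusi\'nski \cite{MP}. Real and quaternionic moduli spaces of bundles and of ordinary quiver representations are studied in \cite{LS,HS,Fu}.

\section{Definitions and Notation}\label{def}

Let $k$ be a finite field or $\RR$. A \emph{modulation} of $Q$ over $k$ consists of division $k$-algebras $K_i$ of dimension $d_i$ and, for each $i\to j$, a $K_i$-$K_j$-bimodule $A_{ij}$ of dimension $m_{ij}$ on which $k$ acts centrally \cite{DR}. Over $\FF_q$ we use the modulation of \cite{Ru1}, for which $K_i=\FF_{q^{d_i}}$.

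If $Q$ is real, a modulation over $\RR$ exists. Indeed, $m_{ij}=d_ib_{ij}=-d_jb_{ji}$ is divisible by $\delta_{ij}$. The larger of $K_i$ and $K_j$ is a $K_i$-$K_j$-bimodule of dimension $\delta_{ij}$, so we may take $m_{ij}/\delta_{ij}$ copies of it. All results hold for every choice of modulation.

A representation $M$ consists of finite-dimensional right $K_i$-vector spaces $M_i$ and $K_j$-linear maps $M_i\otimes_{K_i}A_{ij}\to M_j$. Representations are the modules over a finite-dimensional hereditary algebra. For any two of them there is an exact sequence
\begin{multline}\label{std}
0\to\Hom(M,N)\to\bigoplus_i\Hom_{K_i}(M_i,N_i)\\
\to\bigoplus_{i\to j}\Hom_{K_j}(M_i\otimes_{K_i} A_{ij},N_j)\to\Ext^1(M,N)\to0 .
\end{multline}
Hence $\dim_k\Hom(M,N)-\dim_k\Ext^1(M,N)=\langle[M],[N]\rangle$, where $[M]$ is the dimension vector. Since $\Ext^1$ is right exact in each variable, a rigid $V$ satisfies
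\begin{equation}\label{vanish}
\Ext^1(U',V/U)=0\quad\text{for all subrepresentations }U,U'\subset V .
\end{equation}

Let $R_\be$ be the $k$-vector space of representations on the spaces $K_i^{e_i}$. It has dimension $\sum m_{ij}e_ie_j$, and the group $G_\be=\prod_iGL_{e_i}(K_i)$ acts on it. If $V\in R_\bv$ is rigid and $k=\RR$, then \eqref{std} shows that the orbit map is a submersion. So the orbit of $V$ is open in the Euclidean topology.

We use the following two published results.

\begin{theorem}[\cite{MP}]\label{mp}
Each real algebraic variety $X$ has a biregular invariant $\beta(X)\in\ZZ[u]$ with these properties:
\begin{itemize}
\item $\beta(X)=\beta(Y)+\beta(X\setminus Y)$ for every closed subvariety $Y$;
\item $\beta(X\times X')=\beta(X)\beta(X')$;
\item $\beta(X)=p(X;u)$ when $X$ is compact and nonsingular.
\end{itemize}
\end{theorem}

Here varieties are sets of real points. By additivity $\beta$ extends to Zariski constructible sets. Since $\RR$ is a circle with a point removed, $\beta(\RR^N)=u^N$.

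\begin{theorem}[\cite{Ri}]\label{ringel}
Over a hereditary artin algebra, every exceptional module occurs in a complete exceptional sequence, and the braid group acts transitively on complete exceptional sequences.
\end{theorem}

A braid move changes a dimension vector, up to sign, by a reflection for the symmetrized Euler form. The simple representations form a complete exceptional sequence. Therefore the set of dimension vectors of exceptional representations depends only on $Q$, and not on $k$ or the modulation.

We now derive the remaining statements of the introduction from Theorems~\ref{main} and~\ref{ring}.

\begin{proof}[Proof of Theorems~\ref{cc} and~\ref{rank2}]
By \cite[Theorem 1.1]{Ru2}, after $q$ is specialized to a prime power the non-initial cluster variables are the elements
\[\sum_\be q^{-\frac12\langle\be,\bv-\be\rangle}|Gr_\be(V')|X^{(B\be-{}^*\bv)},\]
with $V'$ exceptional over $\FF_q$ and $\bv$ equal to the denominator vector. The same vectors $\bv$ occur for exceptional real representations. By Theorem~\ref{main}, the formula of Theorem~\ref{cc} therefore holds at every prime power. The coefficients on both sides are Laurent polynomials in $q^{1/2}$, so it holds identically.

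Theorem~\ref{rank2} is the case $n=2$, $d_1=c$, $d_2=b$, $m_{12}=bc$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rank}]
The dimension of the degree $j$ part of $H_{\bv,\be}/\operatorname{Ann}(\varepsilon)$ is the stated rank. Apply Theorems~\ref{main} and~\ref{ring}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $S$ be the simple representation at the given vertex. Every $S^{\oplus r}$ is rigid, and the number of its simple subrepresentations is $1+q^d+\cdots+q^{(r-1)d}$.

Take $r=3$. On a closed manifold with this Poincar\'e polynomial, Poincar\'e duality forces the class of degree $d$ to have nonzero square. Adams' theorem \cite{Ad} then gives $d\in\{1,2,4,8\}$.

For $d=8$ take $r=4$. The product defining $\varepsilon$ is empty, and the ring is $\FF_2[x]/(x^4)$ with $x$ of degree $8$. Toda \cite{To} showed that no space has this cohomology ring.
\end{proof}

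\section{Examples}

\subsection{Type $C_2$}
Take $(b,c)=(2,1)$, so that $K_1=\RR$ and $K_2=A=\CC$. A real representation is a real linear map from a real vector space to a complex one. The variable $X_4$ corresponds to the identification $V:\RR^2\to\CC$.

The Grassmannians for $\be=(0,0)$, $(0,1)$ and $(2,1)$ are points, and $Gr_{(1,1)}(V)=\RR\PP^1$. Thus
\[X_4=X^{(0,-1)}+X^{(-2,-1)}+(q^{1/2}+q^{-1/2})X^{(-2,0)}+X^{(-2,1)},\]
in agreement with the finite field computation in \cite{Ru1}.

\subsection{An Affine Rank 2 Example}
Take $(b,c)=(4,1)$, so that $K_1=\RR$ and $K_2=A=\HH$. The variable $X_4$ corresponds to $\RR^4\cong\HH$. Two reflection functors turn this into the representation $V$ for $X_6$, of dimension vector $(8,3)$. Writing $\mu:\HH\otimes_\RR\HH\to\HH$ for multiplication, it is
\[V_1=V_2\cap(\HH\otimes\operatorname{Im}\HH)\ \hookrightarrow\ V_2=\ker\mu .\]

We compute the terms with $e_2=1$. Clearly $Gr_{(0,1)}(V)=\HH\PP^2$ and $Gr_{(1,1)}(V)=\RR\PP^7$.

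A nonzero tensor $t\in V_2$ has real rank at least $2$. The quaternionic line $t\HH$ meets $V_1$ in real dimension $4-\operatorname{rank}t$. For each real plane $L\subset\HH$, the kernel of $L\otimes\HH\to\HH$ is a single quaternionic line. Hence $Gr_{(2,1)}(V)$ is the Grassmannian of planes in $\RR^4$. The corresponding part of $X_6$ is given in the following table.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$\be$ & $Gr_\be(V)$ & monomial & coefficient\\ \hline
$(0,1)$ & $\HH\PP^2$ & $X^{(0,-3)}$ & $q^{-4}+1+q^4$\\ \hline
$(1,1)$ & $\RR\PP^7$ & $X^{(0,-2)}$ & $q^{-7/2}+q^{-5/2}+\cdots+q^{7/2}$\\ \hline
$(2,1)$ & $Gr_2(\RR^4)$ & $X^{(0,-1)}$ & $q^{-2}+q^{-1}+2+q+q^2$\\ \hline
\end{tabular}
\end{center}
\medskip

At $q=1$ this is $3x_2^{-3}+8x_2^{-2}+6x_2^{-1}$. It agrees with the part of the classical variable $x_6$ of degree zero in $x_1$.

\subsection{Failure of Unimodality}
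Take the quiver $1\to2\to3$ with valuations $(1,1,2)$. The representation $V=S_1^{\oplus3}\oplus S_3^{\oplus3}$ is rigid, and $Gr_{(1,0,1)}(V)=\RR\PP^2\times\CC\PP^2$. Its counting polynomial is
\[1+q+2q^2+q^3+2q^4+q^5+q^6 .\]
This has no gaps and is not unimodal. So the unimodality suggested in \cite{Ru2} does not hold for all rigid valued representations.

\section{Proof of Theorem~\ref{main}}\label{pf:main}

We first prove smoothness. Let $V$ be a rigid real representation, and let $Y=\prod_iGr_{e_i}(V_i)$ be the product of the Grassmannians of $K_i$-subspaces. It is a compact connected nonsingular real algebraic variety. Let $E$ be the algebraic vector bundle on $Y$ with fiber
\[E_U=\bigoplus_{i\to j}\Hom_{K_j}(U_i\otimes_{K_i} A_{ij},V_j/U_j).\]
The structure maps of $V$ give a section $s$ of $E$ whose zero set is $Gr_\be(V)$.

\begin{lemma}\label{smooth}
The section $s$ is transverse to the zero section. Hence $Gr_\be(V)$ is compact and nonsingular, and its tangent space at $U$ is $\Hom(U,V/U)$, of dimension $\langle\be,\bv-\be\rangle$.
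\end{lemma}
\begin{proof}
At a zero $U$, the derivative of $s$ is, up to sign, the middle map of \eqref{std} for $M=U$ and $N=V/U$. This map is surjective by \eqref{vanish}.
\end{proof}

We now treat both kinds of ground field at once. If $k=\RR$, let $|X|=\beta(X)$. If $k=\FF_q$, let $|X|$ be the cardinality of $X$ and put $u=q$. In either case $|k^N|=u^N$.

Over $\RR$, every bijection used below must be biregular after a finite partition into locally closed subvarieties. Likewise every fibration must be a product over each piece of such a partition. These properties come from Gaussian elimination. Suppose a matrix over $\RR$, $\CC$ or $\HH$ depends regularly on a point of a variety, and partition the variety according to the positions of the pivots. On each piece, the kernel, the image and complements to them have bases that depend regularly on the point.

Choosing the columns of an invertible matrix one at a time gives
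\[|G_\be|=\prod_i\prod_{a=0}^{e_i-1}(u^{d_ie_i}-u^{d_ia}).\]
The Schubert decomposition gives
\begin{equation}\label{grass}
\Big|\prod_iGr_{e_i}(K_i^{e_i+f_i})\Big|=\frac{|G_{\be+\bff}|}{|G_\be||G_\bff|}\,u^{-\sum_id_ie_if_i}.
\end{equation}

We work with formal series in symbols $Z^\be$, $\be\in\ZZ_{\ge0}^n$, which multiply by
\[Z^\be Z^\bff=u^{-\langle\bff,\be\rangle}Z^{\be+\bff}.\]
Let $\mathcal C$ be an isomorphism-closed class of representations that meets each $R_\be$ in a constructible set $\mathcal C_\be$. We put
\[I(\mathcal C)=\sum_\be\frac{|\mathcal C_\be|}{|G_\be|}Z^\be .\]
For the class of all representations this is
\[I=\sum_\be\frac{u^{\sum m_{ij}e_ie_j}}{|G_\be|}Z^\be ,\]
which is given by the same rational functions of $u$ for every $k$.

\begin{lemma}\label{hall}
Let $\mathcal C$ and $\mathcal C'$ be two such classes. Let $W$ be the set of pairs $(M,U)$ with $M\in R_{\be+\bff}$ and $U\subset M$ a subrepresentation of dimension vector $\be$, such that $U\in\mathcal C$ and $M/U\in\mathcal C'$. Then
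\[\frac{|W|}{|G_{\be+\bff}|}=u^{-\langle\bff,\be\rangle}\,\frac{|\mathcal C_\be|}{|G_\be|}\,\frac{|\mathcal C'_\bff|}{|G_\bff|}.\]
Suppose instead that the condition $M/U\in\mathcal C'$ is replaced by the choice of an injective homomorphism from $M/U$ to a fixed representation $V$. Then the same formula holds with last factor $|Gr_\bff(V)|$.
\end{lemma}
\begin{proof}
Project $W$ to the product of Grassmannians in \eqref{grass}. Over a product of Schubert cells there is a regular family of bases adapted to $U$. In these bases $M$ is block triangular. The diagonal blocks range over $\mathcal C_\be\times\mathcal C'_\bff$. The remaining block ranges over a vector space of dimension $\sum m_{ij}f_ie_j$. The first formula now follows from \eqref{grass}.

For the second, replace $\mathcal C'_\bff$ by the set of pairs $(N,\iota)$ with $N\in R_\bff$ and $\iota:N\to V$ an injective homomorphism. Such a pair is the same as a point of $Gr_\bff(V)$ together with a basis of each of its components. So this set has size $|G_\bff||Gr_\bff(V)|$.
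\end{proof}

Fix $\bv\in\ZZ_{\ge0}^n$. Induction on $\sum e_i$ shows that there is a unique factorization
\begin{equation}\label{factor}
I=I_-I_+
\end{equation}
into series with constant term $1$, in which the other terms of $I_-$ have $\langle\be,\bv\rangle<0$ and those of $I_+$ have $\langle\be,\bv\rangle\ge0$. Write $I_+=\sum_\be a_{\bv,\be}(u)Z^\be$, and define $P_{\bv,\bff}(u)$ by
\begin{equation}\label{defP}
\sum_\be u^{\langle\be,\bv\rangle}a_{\bv,\be}(u)Z^\be=I_+\cdot\sum_\bff P_{\bv,\bff}(u)Z^\bff .
\end{equation}
The functions $a_{\bv,\be}$ and $P_{\bv,\bff}$ depend only on $Q$ and the dimension vectors. Their denominators are products of powers of $u$ and of factors $u^j-1$. Their construction therefore commutes with setting $u$ equal to a prime power.

Now let $V$ be a rigid representation over $k$ of dimension vector $\bv$. Let $\Fcal$ be the class of all $M$ with $\Ext^1(M,V)=0$. By \eqref{std}, each $\Fcal_\be$ is defined by a maximal rank condition, so it is Zariski open in $R_\be$.

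\begin{lemma}\label{torsion}
We have $I(\Fcal)=I_+$.
\end{lemma}
\begin{proof}
Let $T=\tau^{-1}V$ be the inverse Auslander-Reiten translate of $V$. It is rigid, and $\Hom(T,M)$ is dual to $\Ext^1(M,V)$ for every $M$. Let $\Tcal$ be the class of quotients of direct sums of copies of $T$. Since $\Ext^1(T,-)$ vanishes on $\Tcal$, the pair $(\Tcal,\Fcal)$ is a torsion pair.

Thus each $M$ has a unique subrepresentation $tM\in\Tcal$ with $M/tM\in\Fcal$. It is the image of the evaluation map $\Hom(T,M)\otimes_kT\to M$. By Gaussian elimination, $\Tcal$ is constructible and $tM$ depends piecewise regularly on $M$. Lemma~\ref{hall} gives $I=I(\Tcal)I(\Fcal)$.

If $M\in\Fcal$, then $\langle[M],\bv\rangle=\dim_k\Hom(M,V)\ge0$.

Suppose $0\ne M\in\Tcal$. The space $\Hom(T,V)$ is dual to $\Ext^1(V,V)=0$, so $\Hom(M,V)=0$. Also $\Hom(T,M)\neq0$, so $\Ext^1(M,V)\ne0$. Hence $\langle[M],\bv\rangle<0$.

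The uniqueness in \eqref{factor} finishes the proof.
\end{proof}

\begin{lemma}\label{count}
We have $|Gr_\bff(V)|=P_{\bv,\bff}(u)$.
\end{lemma}
\begin{proof}
Consider the pairs $(M,\varphi)$ with $M\in\Fcal_\be$ and $\varphi\in\Hom(M,V)$. They form a vector bundle of rank $\langle\be,\bv\rangle$ over $\Fcal_\be$. So their size is $u^{\langle\be,\bv\rangle}|\Fcal_\be|$.

The class $\Fcal$ contains $V$ and is closed under subrepresentations and extensions. Therefore, for any homomorphism $\varphi:M\to V$, we have $M\in\Fcal$ if and only if $\ker\varphi\in\Fcal$. Our pairs thus correspond bijectively to triples $(M,U,\iota)$, where $U\subset M$ lies in $\Fcal$ and $\iota:M/U\to V$ is injective. The correspondence $U=\ker\varphi$ is piecewise biregular.

The second part of Lemma~\ref{hall} now gives
\[\sum_\be u^{\langle\be,\bv\rangle}\frac{|\Fcal_\be|}{|G_\be|}Z^\be=I(\Fcal)\cdot\sum_\bff|Gr_\bff(V)|Z^\bff .\]
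Compare this with \eqref{defP}, using Lemma~\ref{torsion}.
\end{proof}

Let $V$ and $V'$ be as in part (3) of Theorem~\ref{main}. Lemmas~\ref{smooth} and~\ref{count}, together with Theorem~\ref{mp}, give
\[p(Gr_\be(V);u)=\beta(Gr_\be(V))=P_{\bv,\be}(u).\]
Lemma~\ref{count} over $\FF_q$ gives $|Gr_\be(V')|=P_{\bv,\be}(q)$. This proves part (3).

It remains to prove part (1). By Theorem~\ref{ringel}, the exceptional representations over $\RR$ and over $\FF_q$ are matched by their dimension vectors. A rigid representation is a direct sum of exceptional ones with no extensions between them. So let $M,N$ be exceptional real representations, and let $M',N'$ be their partners over $\FF_q$. We must show that $\Ext^1(M,N)=0$ if and only if $\Ext^1(M',N')=0$.

Suppose $\Ext^1(M',N')=0$. Lemma~\ref{torsion} over $\FF_q$ shows that $a_{[N],[M]}(q)\neq0$. The same lemma over $\RR$ shows that the Zariski open set
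\[\{L\in R_{[M]}:\Ext^1(L,N)=0\}\]
is nonempty. It is then dense in $R_{[M]}$, so it meets the open orbit of $M$. Hence $\Ext^1(M,N)=0$.

Conversely, suppose $\Ext^1(M,N)=0$. The displayed set is then nonempty and open, so its virtual Poincar\'e polynomial is nonzero. Indeed, by \cite{MP} the degree of $\beta(X)$ is $\dim X$ for nonempty $X$. Thus $a_{[N],[M]}$ is a nonzero rational function, and it does not vanish at $q^r$ for some large $r$ prime to all the valuations.

For such $r$, extension of scalars to $\FF_{q^r}$ gives a modulation of the same valued quiver, and it preserves rigidity. By Lemma~\ref{torsion}, the Zariski open condition $\Ext^1(L,N'\otimes\FF_{q^r})=0$ holds at some point of the representation space. Over the algebraic closure the orbit of the rigid representation $M'$ is open and dense, so the condition holds on that orbit. Since $\Ext^1$ commutes with extension of scalars, $\Ext^1(M',N')=0$. This proves part (1).

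\section{Proof of Theorem~\ref{ring}}\label{pf:ring}

All cohomology in this section has coefficients in $\FF_2$. Write $X=Gr_\be(V)$, and keep the notation $Y$, $E$, $s$ of Section~\ref{pf:main}. Borel's description of the cohomology of real, complex and quaternionic Grassmannians gives $H^*(Y)=H_{\bv,\be}$. Here the $x_{i,a}$ are the characteristic roots of $U_i$, and the $y_{i,b}$ are those of $V_i/U_i$.

\begin{lemma}\label{top}
The top Stiefel-Whitney class of $E$ is the element $\varepsilon$ of \eqref{euler}.
\end{lemma}
\begin{proof}
The bundle $E$ is associated to a representation of a product of orthogonal, unitary and symplectic groups. We may therefore compute in the cohomology of the classifying space of that product.

Restriction to the subgroup of diagonal matrices with entries $\pm1$ is injective on mod $2$ cohomology. It sends $x_{i,a}$ to $s_{i,a}^{d_i}$ and $y_{j,b}$ to $t_{j,b}^{d_j}$, where $s_{i,a}$ and $t_{j,b}$ are the degree one classes of the coordinate sign characters.

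On this subgroup the representation contains, for each $i\to j$ and each pair $(a,b)$, exactly $m_{ij}$ copies of the character with class $s_{i,a}+t_{j,b}$. Its top class is thus $\prod(s_{i,a}+t_{j,b})^{m_{ij}}$. Since $\delta_{ij}$ is a power of $2$,
\[(s_{i,a}+t_{j,b})^{m_{ij}}=\big(s_{i,a}^{\delta_{ij}}+t_{j,b}^{\delta_{ij}}\big)^{m_{ij}/\delta_{ij}} .\]
The product of these factors is the restriction of \eqref{euler}.
\end{proof}

By Lemmas~\ref{smooth} and~\ref{top}, the class $\varepsilon$ is Poincar\'e dual to $X$ in $Y$. If $X$ is empty, then $\varepsilon=0$ and both rings in Theorem~\ref{ring} vanish. Assume from now on that $X$ is nonempty.

\begin{lemma}\label{onto}
The restriction map $H^*(Y)\to H^*(X)$ is surjective.
\end{lemma}
\begin{proof}
Let $E^0$ and $E^1$ be the bundles on $Y\times Y$ whose fibers at $(U',U)$ are
\[\bigoplus_i\Hom_{K_i}(U'_i,V_i/U_i)\qquad\text{and}\qquad
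\bigoplus_{i\to j}\Hom_{K_j}(U'_i\otimes_{K_i} A_{ij},V_j/U_j).\]
By \eqref{std} and \eqref{vanish}, over $X\times X$ there is an exact sequence of vector bundles
\[0\to F\to E^0\to E^1\to0,\]
where the fiber of $F$ is $\Hom(U',V/U)$.

The composite $U'\to V\to V/U$ defines a section of $F$. It vanishes exactly when $U'=U$. At a point $(U,U)$, its derivative along the first factor is the identity of $T_UX=\Hom(U,V/U)$. So the section is transverse to zero, and the class of the diagonal is the top Stiefel-Whitney class of $F$.

The total class $w(F)=w(E^0)w(E^1)^{-1}$ is restricted from $Y\times Y$. By the K\"unneth formula, the class of the diagonal can therefore be written as $\sum_l\xi_l\times\eta_l$ with every $\xi_l$ restricted from $Y$. Each $\xi\in H^*(X)$ satisfies
\[\xi=\sum_l\Big(\int_X\xi\,\eta_l\Big)\xi_l ,\]
so $\xi$ is restricted from $Y$ as well.
\end{proof}

Since $Y$ is connected, Lemma~\ref{onto} in degree zero shows that $X$ is connected. This completes the proof of Theorem~\ref{main}.

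Finally, let $\xi\in H^*(Y)$. By Lemma~\ref{onto} and Poincar\'e duality on $X$, we have $\xi|_X=0$ if and only if
\[\int_X(\xi\eta)|_X=\int_Y\xi\eta\,\varepsilon=0\quad\text{for all }\eta\in H^*(Y).\]
By Poincar\'e duality on $Y$, this holds if and only if $\xi\varepsilon=0$. So the kernel of restriction is $\operatorname{Ann}(\varepsilon)$, and Theorem~\ref{ring} follows.

\end{document}
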